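\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\q}[1]{\mathcal{#1}}
\newcommand{\be}{\mathbf e}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stable bound states of domain walls]{Asymptotically stable bound states of domain walls for the Landau-Lifshitz-Gilbert equation in a nanowire under small periodic fields}
\author{Claude}
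\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Landau-Lifshitz-Gilbert equation in a nanowire with Dzyaloshinskii-Moriya interaction, driven by an axial field $h(t)e_1$. C\^ote and Ignat conjectured that, for small $h$, the domain walls of a generic solution either collide or drift infinitely far apart, so that at most two survive.

We show that this is false. For every odd $N\ge3$ and every small enough damping, there are arbitrarily small smooth periodic fields for which the equation has a \emph{bound state} of $N$ walls. It is periodic up to translation and rotation, and exponentially asymptotically stable in the energy space.

The leading interaction between walls preserves volume and cannot create an attractor. The missing contraction comes from spin waves, which the walls exchange when the field oscillates. A controllability theorem allows us to share this contraction equally among all the modes of the bound state.
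\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

A ferromagnetic nanowire along $\R e_1$ is described by its magnetisation $m=(m_1,m_2,m_3):\R\to\mathbb S^2$. We use the energy derived by C\^ote and Ignat \cite{CI},
\[
E(m)=\frac12\int_\R |\partial_xm|^2+2\gamma\,\partial_xm\cdot(e_1\wedge m)+(1-m_1^2)\,dx,
\]
where $\gamma\in(-1,1)$ measures the Dzyaloshinskii-Moriya interaction. With damping $\alpha>0$ and applied field $h(t)e_1$, the Landau-Lifshitz-Gilbert equation is
\begin{equation}\label{llg}\tag{LLG}
\begin{gathered}
\partial_tm=m\wedge H-\alpha\, m\wedge(m\wedge H),\\
H=\partial_{xx}m+2\gamma e_1\wedge\partial_xm-m_2e_2-m_3e_3+h(t)e_1.
\end{gathered}
\end{equation}
It is locally well posed in the space $\q H^1$ of finite energy maps \cite[Theorem 4.1]{CI}. Two such maps with the same limits at $\pm\infty$ differ by an element of $H^1$, and we measure distances in $H^1$. The equation is invariant under the group $G=(\R^2,+)$, acting by $(y,\phi).m=R_\phi m(\cdot-y)$, where $R_\phi$ is the rotation of angle $\phi$ about $e_1$.

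\subsection{Domain walls and the conjecture of C\^ote and Ignat}

Let $\mu=\sqrt{1-\gamma^2}$. Up to the action of $G$, the static domain walls are
\[
w^\sigma(x)=\big(\sigma\tanh\mu x,\ \sech\mu x\,\cos\gamma x,\ -\sech\mu x\,\sin\gamma x\big),\qquad\sigma=\pm1.
\]
In an applied field they keep their shape, precess, and move with velocity $-\sigma\alpha h(t)/\mu$. One wall is asymptotically stable when $h$ is small in $L^\infty$ \cite[Theorem 1.4]{CI}. So is a pair of walls that the field drives apart \cite{CF}.

Consecutive walls thus move in opposite directions, and $E$ has no critical point with several walls. On these grounds it is conjectured in \cite[Section 1.4]{CI} that, for small fields, a generic solution behaves like a superposition of distant walls. Its walls should either collide or move infinitely far apart, leaving at most two of them.

\subsection{Asymptotic stability of bound states}

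Our main result shows that this alternative fails on open sets of initial data, and that the number of surviving walls can be arbitrarily large. We set $\sigma_j=(-1)^{j-1}$.

\begin{thm}[Stable bound states of $N$ walls]\label{th:main}
Let $N\ge3$ be odd. There exists $\alpha_N>0$ such that the following holds for all $\alpha\in(0,\alpha_N)$, $\gamma\in(-1,1)$, $k\in\mathbb N$ and $\eta>0$. There exist $T>0$, a smooth $T$-periodic field with $\|h\|_{C^k}<\eta$, and a solution $m_*\in C(\R,\q H^1)$ of \eqref{llg} with these properties.
\begin{enumerate}
\item For some $g_T\in G$ and all $t$, $m_*(t+T)=g_T.m_*(t)$.
\item There are continuous maps $g_j=(y_j,\phi_j):\R\to G$, $1\le j\le N$, such that the distances $y_{j+1}-y_j$ are $T$-periodic and larger than $1/\eta$, and
\[
\|m_*(t)-g_j(t).w^{\sigma_j}\|_{H^1(I_j(t))}<\eta .
\]
Here $I_j(t)$ is the set of points whose nearest centre is $y_j(t)$.
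\item There exist $\delta_0,c,C>0$ such that, if $m_0\in\q H^1$ and $\|m_0-m_*(0)\|_{H^1}<\delta_0$, then the solution $m$ with initial data $m_0$ is global for $t\ge0$, and for some $g_\infty\in G$,
\[
\forall t\ge0,\qquad\|m(t)-g_\infty.m_*(t)\|_{H^1}\le Ce^{-ct}\|m_0-m_*(0)\|_{H^1}.
\]
\end{enumerate}
Such a solution also exists for every smooth $T$-periodic field that is close enough to $h$ in $L^\infty$.
\end{thm}

Since $N$ is odd, $m_*(t,\pm\infty)=\pm e_1$. Hence, however small the field, the precessing wall need not be the only attractor with these limits at infinity.

\begin{nb}
After a normalisation, our fields are
\begin{equation}\label{eq:field}
h(t)=\e^{1/8}\cos\Omega t+\frac{\e}{2\alpha}u(\e t),
\end{equation}
with $u$ periodic and $\e$ small. The distances between the walls are $\log(1/\e)+O(1)$. The walls are therefore far from one another, as the conjecture predicts. What fails is the alternative between collision and separation, together with the bound of two walls. The time dependence of $h$, which is allowed throughout \cite{CI}, is essential in the proof. We do not treat constant fields, even $N$ or large damping, and $\alpha_N$ is not explicit.
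\end{nb}

\subsection{Comments}

The precessing walls were found in \cite{GRS} for $\gamma=0$. Stability results for one wall go back to Carbou and Labb\'e \cite{CL} and Jizzini \cite{Jiz}, and the undamped case is studied in \cite{IMS,LWZ}. Much less is known for several walls. C\^ote and Ferriere \cite{CF} treat two walls that separate, and Carbou \cite{Car} proves that configurations of distant walls persist for a long but finite time. For constant fields, Ferriere \cite{Fer} constructs stationary solutions with equal limits at $\pm\infty$ and proves that they are unstable. Metastable pairs of walls have been seen in simulations \cite{Num1}, as have bound breathers under transverse pumping \cite{Num2}. To our knowledge, Theorem \ref{th:main} gives the first stable bound state of walls for \eqref{llg}.

\medskip

We first reduce the dynamics to an ODE for the positions and phases of the walls, in the tradition of \cite{CP,ZM}. At leading order, the force on each wall is an antiholomorphic function of its complex position. The leading system is therefore divergence free and has no attractor, whatever the field.

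The fast part of \eqref{eq:field} changes this. A wall which feels both its neighbours and an oscillating field emits a spin wave. The wave decays like $e^{-\kappa|x|}$, where $\kappa$ is complex with small real part, and it acts on the adjacent walls. The resulting force is much weaker than the direct one, but it gives the leading term of the divergence. Its sign oscillates with the distance, so it can be made negative. Oscillating tails are a classical source of bound states \cite{Mal}. Here they are too weak to hold the walls together, and serve only to contract volume.

Such a weak contraction can stabilise an orbit only if all its Floquet multipliers have almost the same modulus. We arrange this with the slow part of \eqref{eq:field}. The field was used as a control for one wall in \cite{CLT}. We show that, for $N$ walls, this single scalar control realises every matrix of $\SL(2N-2,\R)$ as the monodromy of a closed orbit. The proof uses Kapitza's averaging \cite{Kap}, a Lie algebra computation, and a fact about semigroups from the theory of San Martin and Tonelli \cite{SMT}.

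\medskip

Section \ref{sec:walls} constructs configurations of $N$ walls and expands \eqref{llg} around them. Section \ref{sec:red} carries out the reduction and computes the divergence. Section \ref{sec:control} solves the control problem, and Section \ref{sec:proof} proves Theorem \ref{th:main}. The Appendix contains the lemma on semigroups.

\section{Configurations of \texorpdfstring{$N$}{N} walls}\label{sec:walls}

From now on, $N=d+1$ is odd, $\lambda=\alpha+i$, and $\int=\int_\R dx$.

\subsection{Complex form of the equation}

The substitution $m(t,x)=R_{-\gamma x}\tilde m(\mu^2t,\mu x)$, $h(t)=\mu^2\tilde h(\mu^2t)$ turns \eqref{llg} into the same equation with $\gamma=0$. It preserves walls and $G$-orbits, and changes $H^1$ distances by bounded factors. We may thus assume that $\gamma=0$.

We multiply tangent vectors at $m$ by complex numbers through $i\xi=m\wedge\xi$, and denote the covariant derivative by $D$. With $n(m)=e_1-m_1m$, \eqref{llg} reads
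\begin{equation}\label{eq:cplx}
\partial_tm=\lambda\big(H_0(m)+h\,n(m)\big),\qquad H_0(m)=D_x\partial_xm+m_1n(m).
\end{equation}
The function $U=(1+m_1)/(m_2+im_3)$ is a holomorphic coordinate on $\mathbb S^2$. In either chart $q=U^{-\sigma}$, $\sigma=\pm1$, the metric is $2|dq|/(1+|q|^2)$, and
\begin{equation}\label{eq:chart}
m_1=\sigma\frac{1-|q|^2}{1+|q|^2},\qquad n=-\sigma q,\qquad H_0=q_{xx}-q-\frac{2\bar q\,(q_x^2-q^2)}{1+|q|^2}.
\end{equation}
The walls $g.w^\sigma$ are given by $U=e^{\sigma(x-\omega)}$, with $\omega\in\C$.

\subsection{The approximate solutions}

For $\omega\in(\C/2\pi i\Z)^N$, define $W=W_\omega:\R\to\mathbb S^2$ by
\[
U=e^{x-\omega_1}\prod_{j=1}^d\big(1+e^{2x-\omega_j-\omega_{j+1}}\big)^{-\sigma_j}.
\]
The action of $(y,\phi)\in G$ replaces $\omega_j$ by $\omega_j+y+i\sigma_j\phi$. Its orbits are the level sets of
\[
z_j=\bar\omega_{j+1}-\omega_j\in\C/2\pi i\Z,\qquad1\le j\le d.
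\]
Replacing each $\omega_j$ by $\omega_j-\sigma_jc$ multiplies $U$ by $e^c$. Therefore
\begin{equation}\label{eq:free}
-\sum_j\sigma_j\partial_{\omega_j}W=n(W),
\end{equation}
and the effect of the field is exactly the \emph{free motion} $\dot\omega_j=-\sigma_j\lambda h$. We write
\begin{gather*}
b_j=e^{-z_j},\qquad b_0=b_N=0,\qquad F_j=\bar b_j-b_{j-1},\qquad S_j=\bar b_j+b_{j-1},\\
y_j=\Re\omega_j,\qquad s_j=x-y_j,\qquad\chi_j=\sech s_j,\qquad\theta_j=\tanh s_j.
\end{gather*}

Fix $A\ge3$. For small $\e>0$ we set
\[
\delta=\e^{1/8},\qquad\ell=\log(4/\e),
\]
and we assume that $|\Re z_j-\ell|\le A$ and $|h|\le2\delta$. Then $|b_j|$ is comparable to $\e$ for $1\le j\le d$. Implicit constants do not depend on $\e$. \emph{Every $O(\cdot)$ bound on a smooth function of $\omega$ is also asserted for its $\omega$-derivatives of any fixed order.} Errors of size $\ell^C\e^{1/2}$ are written $O(\delta^3)$.

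Let $\be$ be the unit tangent field along $W$ with $D_x\be=0$ and $\be=-n/|n|$ at $x=y_1$. We use it to identify tangent fields with complex functions. Define the phases
\[
\zeta_1=1,\qquad\zeta_{j+1}=-\zeta_j\,\bar b_j/|b_j|,
\]
and let $I_j$ be the set of points whose nearest centre is $y_j$.

\begin{lem}\label{lem:W}
In $L^2$,
\[
\partial_{\omega_j}W=\zeta_j\chi_j+O(\delta^3),\qquad H_0(W)=4\sum_j\zeta_j\chi_j(F_j+S_j\theta_j)+O(\e\delta^3).
\]
In $H^1(I_j)$, $W$ is within $O(\delta^3)$ of the wall $U=e^{\sigma_j(x-\omega_j)}$. Uniformly on $I_j$,
\[
|W_x|^2,\ |n|^2=\chi_j^2+O(\e),\qquad W_x^2-n^2=O(\e),\qquad W_1=\sigma_j\theta_j+O(\e).
\]
Along a path with $\dot\omega_j=-\sigma_j\lambda h+P_j$, we have $D_t\be=i\big(-hW_1+O(\delta^3+|P|)\big)\be$ uniformly in $x$.
\end{lem}

\begin{proof}
Consider the right half of $I_j$, where $s=s_j\ge0$, and $s\le\ell/2+O(1)$ if $j<N$. We use the chart $q=U^{-\sigma_j}$ and set $Q=e^{\omega_j-x}$. Since $e^{2x-\omega_j-\omega_{j+1}}=\bar b_je^{2s}$ and $e^{\omega_{j-1}+\omega_j-2x}=b_{j-1}e^{-2s}$,
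\[
q=Q\big(1+\bar b_je^{2s}-b_{j-1}e^{-2s}+O(\e^2)\big),\qquad|Q|=e^{-s},
\]
and this expansion can be differentiated in $x$. Hence
\begin{gather*}
q_{xx}-q=-8Qb_{j-1}e^{-2s}+O(\e^2e^{-s}),\\
q_x^2-q^2=-4Q^2(\bar b_je^{2s}+b_{j-1}e^{-2s})+O(\e^2e^{-2s}),\\
|q|^2=e^{-2s}+O(\e),\qquad\Im(\bar qq_x)=O(\e).
\end{gather*}
By \eqref{eq:chart}, $H_0=4Q(F_j+S_j\theta_j)+O(\e^2e^s)$. Also $\partial_{\omega_j}q=Q(1+O(\e))$, and $\partial_{\omega_k}q=O(\e e^s)$ for $k\ne j$. When $j=N$ the half-cell is unbounded, but $b_N=0$ and all the errors decay exponentially in $s$.

Let $\be_j$ be the unit field with direction $Q$ in this chart, so that $Q=\chi_j(1+O(\e))\be_j$. For a derivative $\partial$ in $x$ or along a path $\omega(t)$,
\[
D\be_j=i\Big(\partial\arg Q-\frac{2\Im(\bar q\,\partial q)}{1+|q|^2}\Big)\be_j.
\]
The bracket is $O(\e)$ for $\partial=\partial_x$, and $O(1)$ for a derivative in $\omega$. Along the free motion, $\partial q=-\sigma_j\lambda hq$ and $\partial\arg Q=-\sigma_jh$, so the bracket equals $-hW_1$.

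On the left half of $I_j$ the same formulas hold in the chart $1/q$, with the vector $-1/Q$ in place of $Q$. The two unit fields agree up to $O(\e)$ at $y_j$. At the common endpoint of $I_j$ and $I_{j+1}$ the charts coincide, and $\be_{j+1}=-(\bar b_j/|b_j|)\be_j$. Integrating the connection from $y_1$ gives $\be_j=\zeta_je^{iO(\e\ell)}\be$. Since the $\zeta_j$ are constant along the free motion, all the assertions follow.
\end{proof}

\subsection{The equation of the perturbation}

For $v\in H^1(\R,\C)$, we write
\[
m=\Psi(W,v\be),\qquad\Psi(W,\xi)=\frac{(4-|\xi|^2)W+4\xi}{4+|\xi|^2},\qquad L=-\partial_{xx}+1-2\sum_j\chi_j^2.
\]
Thus $\Psi(W,\cdot)$ is the inverse stereographic projection centred at $W$.

\begin{lem}\label{lem:eq}
Let $\dot\omega_j=-\sigma_j\lambda h+P_j$. Then $m$ solves \eqref{eq:cplx} if and only if
\begin{equation}\label{eq:v}
\partial_tv=-\lambda Lv-\alpha hW_1v+\sum_j\zeta_j\chi_j\big(4\lambda F_j+4\lambda S_j\theta_j-P_j\big)+\q N.
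\end{equation}
Here $\q N=\q N(\omega,h,P,v)\in L^1+L^2$ is affine in $(h,P)$ and smooth in $\omega$ and in small $v\in H^1$, with uniformly bounded derivatives. At $v=0$,
\[
\q N=O\big(\delta^3(\e+|P|)\big),\qquad D_v\q N=O(\delta^3+|P|).
\]
\end{lem}

\begin{proof}
The map $\Psi(W,\cdot)$ is holomorphic. The equation pulled back by it is therefore semilinear, with principal part $\partial_tv-\lambda\partial_{xx}v$. The other terms are at most quadratic in $\partial_xv$, with coefficients that are smooth in $v$ and bounded in $x$. This gives the regularity of $\q N$.

By \eqref{eq:free}, the term of order zero in $v$ is $\lambda H_0(W)-\sum_jP_j\partial_{\omega_j}W$. A variation $\xi$ of $m$ has $D_\xi n=-m_1\xi$, and the curvature of the sphere is $1$. Hence the linearised equation is
\[
D_t\xi=\lambda\Big(D_x^2\xi+\big(\tfrac12|W_x|^2+\tfrac12|n|^2-W_1^2-hW_1\big)\xi-\tfrac12(W_x^2-n^2)\bar\xi\Big).
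\]
We take $\xi=v\be$ and apply Lemma \ref{lem:W}. The term $ihW_1v$ coming from $D_t\be$ combines with $-\lambda hW_1v$ to give $-\alpha hW_1v$.
\end{proof}

\section{Reduction to the motion of the walls}\label{sec:red}

We fix $\Omega>0$ such that
\begin{equation}\label{eq:kappa}
\kappa=(1-i\Omega/\lambda)^{1/2}\quad\text{satisfies}\quad0<\Re\kappa<1/8.
\end{equation}
For $\Omega=2(1+\alpha^2)$ we have $\kappa^2=-1-2i\alpha$ and $\Re\kappa\le\alpha$. Hence \eqref{eq:kappa} holds on an interval of frequencies as soon as $\alpha<1/8$. Note that $\Im\kappa\ne0$.

\subsection{Spin waves}

The waves emitted by the $j$th wall are described by
\[
\psi_j^\pm=(L\mp i\Omega/\lambda)^{-1}(s_j\chi_j).
\]
They are $O(1)$ in $H^2$, because $L$ is self-adjoint and $i\Omega/\lambda\notin\R$.

\begin{lem}\label{lem:wave}
We have $\int\chi_k\psi_j^\pm=O(\delta^3)$ for all $j,k$. There are constants $c_\pm$ such that
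\[
\int\theta_k\chi_k\psi_k^\pm=c_\pm+O(\delta^3),\qquad\int\theta_k\chi_k\psi_j^+=C_\kappa e^{-\kappa|y_j-y_k|}+O(\delta^3)\quad\text{if }|j-k|=1,
\]
where
\[
C_\kappa=-\frac{1+\kappa}{4\kappa(1-\kappa)}\,\frac{\pi^2}{\cos^2(\pi\kappa/2)}\ne0.
\]
All the other integrals $\int\theta_k\chi_k\psi_j^\pm$ are $O(\delta^3+\e^{2\Re\kappa})$.
\end{lem}

\begin{proof}
The first claim follows from $L\chi_k=O(\delta^3)$ and $\int\chi_ks_j\chi_j=O(\delta^3)$.

Let $L_0=-\partial_{ss}+1-2\sech^2s$, and let $\psi^\pm=(L_0\mp i\Omega/\lambda)^{-1}(s\sech s)$. These functions are odd. Since $\Re(1+i\Omega/\lambda)^{1/2}>1$, we have $\psi^-=O((1+|s|)e^{-|s|})$. Thus $\psi_j^-=\psi^-(s_j)+O(\delta^3)$ in $L^2$, which settles the case of $\psi_j^-$.

The equation $(L_0-1+\kappa^2)f=0$ has the solutions $f_\pm=e^{\mp\kappa s}(\kappa\pm\tanh s)$, with Wronskian $2\kappa(\kappa^2-1)$. They satisfy $f_\pm\sech s=\mp(e^{\mp\kappa s}\sech s)'$. With $J_\kappa=\int e^{\kappa s}\sech s\,ds=\pi/\cos(\pi\kappa/2)$, integration by parts gives
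\[
\int f_-\,s\sech s\,ds=-J_\kappa,\qquad\int f_+\tanh s\sech s\,ds=\int e^{-\kappa s}\sech^3s\,ds=\frac{1-\kappa^2}2J_\kappa.
\]
By the first identity and the formula for the Green function,
\[
\psi^+(s)=\frac{J_\kappa}{2\kappa(1-\kappa)}e^{-\kappa s}+O\big((1+s)e^{-s}\big)\qquad\text{for }s\ge0.
\]
Now consider
\[
\tilde\psi_j=\psi^+(s_j)\prod_{k>j}\frac{\kappa+\theta_k}{\kappa-1}\prod_{k<j}\frac{\kappa-\theta_k}{\kappa-1}.
\]
On $I_j$ the products equal $1+O(\e)$. On $I_k$, $k\ne j$, the function $\tilde\psi_j$ is a constant multiple of $f_+(s_k)$ or $f_-(s_k)$, up to $O(\delta^3)$. Therefore $(L-i\Omega/\lambda)\tilde\psi_j=s_j\chi_j+O(\delta^3)$, and $\psi_j^+=\tilde\psi_j+O(\delta^3)$ in $L^2$. For $k=j+1$ the second identity gives the stated value of $C_\kappa$. The case $k=j-1$ follows by reflection. If $|j-k|\ge2$, then $\tilde\psi_j$ carries the factor $e^{-\kappa|y_j-y_k|}=O(\e^{2\Re\kappa})$ near $y_k$.
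\end{proof}

\subsection{The reduced equation}

Let $\q O=\{\omega:|\Re z_j-\ell|<A-2\text{ for all }j\}$, and set
\begin{equation}\label{eq:D}
\q D_\kappa(b)=(1+\kappa)\sum_{j=1}^d|b_j|^{1+\kappa}+\frac{1-\kappa}2\sum_{j=1}^{d-1}\Big(\bar b_j\bar b_{j+1}|b_j|^{\kappa-1}+b_jb_{j+1}|b_{j+1}|^{\kappa-1}\Big).
\end{equation}

\begin{prop}[Reduction]\label{prop:red}
Let $\e$ be small, and let $h$ be smooth with $|h(t)-\delta\cos\Omega t|\le A\e$. There exist continuous maps $\mathbf v(t,\omega)\in H^1$ and $P(t,\omega)\in\C^N$ on $\R\times\q O$, of class $C^1$ in $\omega$ and of size $O(\e)$, with the following properties. Write $\mathbf m(t,\omega)=\Psi(W_\omega,\mathbf v(t,\omega)\be)$.
\begin{enumerate}
\item If $\omega(t)$ solves
\begin{equation}\label{eq:red}
\dot\omega_j=-\sigma_j\lambda h(t)+P_j(t,\omega),
\end{equation}
then $\mathbf m(t,\omega(t))$ solves \eqref{llg}. The map $\mathbf m$ is $G$-equivariant, and $P$ depends on $\omega$ only through $z$. Both are $T$-periodic if $h$ and $\cos\Omega t$ are. The maps $P$ and $D_\omega P$ depend continuously on $h\in L^\infty$.
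\item If $m_0$ is close enough to $\mathbf m(0,\omega_0)$ in $H^1$, there is a path $\omega(t)$ starting at $\omega_0$ such that, as long as it stays in $\q O$, the solution $m$ with data $m_0$ exists and
\[
\|m(t)-\mathbf m(t,\omega(t))\|_{H^1}+\sum_j|\dot\omega_j+\sigma_j\lambda h-P_j(t,\omega)|\le Ce^{-ct}\|m_0-\mathbf m(0,\omega_0)\|_{H^1}.
\]
\item We have $P_j=4\lambda F_j+O(\e\delta)$ in $C^1$, and the divergence of \eqref{eq:red} is
\begin{equation}\label{eq:div}
4\alpha^2\delta^2\Re\Big(\lambda^{-1}C_\kappa\cos(\Omega t)\,e^{-i\Omega t}\,\q D_\kappa(b)\Big)+O\big(\e\delta^3+\e^{1+2\Re\kappa}\delta^2\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\step{Step 1. Modulation and approximate profile.}
In Lemma \ref{lem:eq} the velocity $P$ is at our disposal. We impose no orthogonality condition, and choose
\begin{equation}\label{eq:P}
P_k=4\lambda F_k-\sigma_k\alpha h\,\bar\zeta_k\int\theta_k\chi_kv+\frac12\bar\zeta_k\int\chi_kv.
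\end{equation}
This gives a closed semilinear parabolic system for $(\omega,v)$. Each of its solutions yields a solution of \eqref{llg} in $C_t\q H^1$, which is the unique one with its initial data. Equation \eqref{eq:v} becomes
\begin{gather}
\partial_tv=\q Av+4\lambda\sum_j\zeta_jS_j\theta_j\chi_j+\q N,\label{eq:v2}\\
\q Av=-\lambda Lv-\frac12\sum_j\chi_j\int\chi_jv-\alpha h\Big(W_1v-\sum_j\sigma_j\chi_j\int\theta_j\chi_jv\Big).\nonumber
\end{gather}
Define
\[
v_0=2\sum_j\zeta_jS_js_j\chi_j,\qquad v_1=\frac{2\alpha\delta}\lambda\sum_j\sigma_j\zeta_jF_j\big(e^{-i\Omega t}\psi_j^++e^{i\Omega t}\psi_j^-\big).
\]
Along the free motion, $\dot s_j=\sigma_j\alpha h$, $\dot S_j=-2\sigma_j\alpha hF_j$ and $\dot\zeta_j=0$. Moreover $L_0(s\sech s)=2\tanh s\sech s$ and $\int s\tanh s\sech^2s\,ds=1$. Along the free motion we therefore have, in $L^2$,
\begin{align*}
\partial_tv_0-\q Av_0-4\lambda\sum_j\zeta_jS_j\theta_j\chi_j&=-4\alpha h\sum_j\sigma_j\zeta_jF_js_j\chi_j+O(\e\delta^3),\\
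\partial_tv_1-\q Av_1&=4\alpha\delta\cos(\Omega t)\sum_j\sigma_j\zeta_jF_js_j\chi_j+O(\e\delta^2).
\end{align*}
The second line uses the first claim of Lemma \ref{lem:wave} and $|\dot\omega|=O(\delta)$. The right-hand sides add up to $O(\e\delta^2)$. In terms of $r=v-v_0-v_1$, the system thus takes the form
\begin{equation}\label{eq:sys}
\dot\omega=\q G(t,\omega)+\Lambda(t,\omega)r,\qquad\partial_tr=\q A(t,\omega)r+\q R(t,\omega,r).
\end{equation}
Here $\q G_j+\sigma_j\lambda h=O(\e)$, the real-linear map $\Lambda$ is $O(1)$, and, as maps from $H^1$ to $L^1+L^2$,
\[
\q R(t,\omega,0)=O(\e\delta^2),\qquad D_r\q R=O(\delta^3+\|r\|_{H^1}).
\]
By our convention, these bounds include derivatives in $\omega$.

\step{Step 2. Linear decay.}
The operator $L_0$ is nonnegative, with kernel spanned by $\sech$, and it is coercive on the orthogonal complement \cite[Lemma 4.14]{CI}. Hence the form $\alpha(L_0v,v)+\frac12|\int v\sech|^2$ is coercive on $H^1$. A quadratic partition of unity adapted to the $I_j$, with derivatives $O(1/\ell)$, then gives $\Re(\q Av,v)\le-c\|v\|_{H^1}^2$ for small $\e$.

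Along any continuous path $\omega(t)$, the evolution operator $\q S(t,s)$ of $\q A$ thus decays exponentially in $L^2$. Since $\q A-\lambda\partial_{xx}$ is bounded on $L^2$, the smoothing of $e^{\lambda t\partial_{xx}}$ yields
\[
\|\q S(t,s)\|_{H^1\to H^1}\lesssim e^{-c(t-s)},\qquad\|\q S(t,s)\|_{L^1+L^2\to H^1}\lesssim\big(1+(t-s)^{-3/4}\big)e^{-c(t-s)}.
\]

\step{Step 3. The invariant graph.}
We use the Lyapunov-Perron method, as in \cite[Chapters 6 and 9]{Hen}. First extend \eqref{eq:sys} to all $\omega$. To do so, in the coefficients, keep $\omega_1$ and $\Im\omega$, and replace $\Re z_j-\ell$ by a smooth function of it with values in $[-A,A]$, equal to the identity on $[1-A,A-1]$.

Consider the continuous maps $R(t,\omega)\in H^1$ whose sup norm and Lipschitz constant in $\omega$ are at most $M\e\delta^2$. For such a map, solve $\dot\omega=\q G+\Lambda R$ backwards from $(t,\omega)$ and set
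\[
(\q TR)(t,\omega)=\int_{-\infty}^t\q S(t,s)\,\q R\big(s,\omega(s),R(s,\omega(s))\big)\,ds.
\]
The vector field $\q G+\Lambda R$ has Lipschitz constant $O(\e)$. Its trajectories separate at most like $e^{C\e|t-s|}$, which is absorbed by the decay of $\q S$. For $M$ large and then $\e$ small, Steps 1 and 2 show that $\q T$ preserves this set, and that it is a contraction in the sup norm with constant $O(\delta^3)$.

The graph of the fixed point $R$ is invariant. Differentiating in $\omega$ gives a map on $D_\omega R$ which contracts for the same reason. By the fibre contraction theorem, $R$ is $C^1$ in $\omega$, and $R$ and $D_\omega R$ depend continuously on $h$. Equivariance and periodicity follow from uniqueness. We set $\mathbf v=v_0+v_1+R$ and define $P$ by \eqref{eq:P} with $v=\mathbf v$. This proves (1).

Next let $(\omega,r)$ solve \eqref{eq:sys} on $[0,t]$, with $\|r\|_{H^1}\le\delta^3$. Let $(\omega',r')$ be the trajectory on the graph with $\omega'(t)=\omega(t)$, and put
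\[
\Delta=\sup_{0\le s\le t}e^{cs/2}\|r(s)-r'(s)\|_{H^1}.
\]
Integrating backwards gives $|\omega(s)-\omega'(s)|\lesssim e^{-cs/2}\Delta$. Duhamel's formula then gives
\[
\Delta\lesssim\|r(0)-r'(0)\|_{H^1}+\delta^3\Delta\lesssim\|r(0)-R(0,\omega(0))\|_{H^1}+\delta^3\Delta.
\]
Hence $\|r(t)-R(t,\omega(t))\|_{H^1}\lesssim e^{-ct/2}\|r(0)-R(0,\omega(0))\|_{H^1}$. If the right-hand side is small at $t=0$, the bound $\|r\|_{H^1}\le\delta^3$ persists by continuity. Any $m_0$ near $\mathbf m(0,\omega_0)$ can be written as $\Psi(W_{\omega_0},v\be)$ with $v$ near $\mathbf v(0,\omega_0)$, so (2) follows.

\step{Step 4. Expansion of the force.}
In this step, $O(\cdot)$ includes one derivative in $\omega$. Let $\pi_k(t,\omega)=\int\chi_k\mathbf v$. We test \eqref{eq:v2} against $\chi_k$ along a trajectory on the graph, and use $\partial_t\chi_k=(-\sigma_k\alpha h+\Re P_k)\theta_k\chi_k$. The terms in $h\int\theta_k\chi_k\mathbf v$ cancel, leaving
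\[
\frac d{dt}\pi_k+\pi_k=O(\e\delta^3),
\]
where the right-hand side is a $C^1$ function of $\omega$. In time $\ell^2$ the point $z$ moves by $O(\delta+\e\ell^2)$, so a backward trajectory from $\q O$ stays where the system is unmodified. Its derivative with respect to the final point stays bounded. Integrating over this time interval gives $\pi_k=O(\e\delta^3)$ on $\q O$.

We now insert $\mathbf v=v_0+v_1+O(\e\delta^2)$ into \eqref{eq:P} and apply Lemma \ref{lem:wave}. We use $\bar\zeta_k\zeta_{k+1}=-\bar b_k/|b_k|$ and $e^{-\kappa(y_{k+1}-y_k)}=|b_k|^\kappa$. For some bounded functions $a_k(t)$ and $\tilde a_k(t)$, we obtain
\begin{align*}
P_k={}&4\lambda F_k+\delta\big(a_k(t)F_k+\tilde a_k(t)S_k\big)+O\big(\e\delta^3+\e^{1+2\Re\kappa}\delta^2\big)\\
&-\frac{2\alpha^2\delta^2}\lambda C_\kappa\cos(\Omega t)\,e^{-i\Omega t}\Big(F_{k+1}\bar b_k|b_k|^{\kappa-1}+F_{k-1}b_{k-1}|b_{k-1}|^{\kappa-1}\Big).
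\end{align*}
Terms which refer to a missing neighbour are omitted.

The divergence is $2\Re\sum_k\partial_{\omega_k}P_k$. Both $\bar b_k=e^{\bar\omega_k-\omega_{k+1}}$ and $b_{k-1}=e^{\omega_{k-1}-\bar\omega_k}$ are annihilated by $\partial_{\omega_k}$, so $F_k$ and $S_k$ do not contribute. On the other hand,
\begin{align*}
\partial_{\omega_k}\big(F_{k+1}\bar b_k|b_k|^{\kappa-1}\big)&=-\tfrac{1+\kappa}2|b_k|^{1+\kappa}-\tfrac{1-\kappa}2\,\bar b_k\bar b_{k+1}|b_k|^{\kappa-1},\\
\partial_{\omega_k}\big(F_{k-1}b_{k-1}|b_{k-1}|^{\kappa-1}\big)&=-\tfrac{1+\kappa}2|b_{k-1}|^{1+\kappa}-\tfrac{1-\kappa}2\,b_{k-2}b_{k-1}|b_{k-1}|^{\kappa-1}.
\end{align*}
The sum over $k$ is $-\q D_\kappa(b)$, which proves (3).
\end{proof}

\section{Control of the interaction system}\label{sec:control}

After the rescaling of Section \ref{sec:proof}, the leading part of \eqref{eq:red} becomes
\begin{equation}\label{eq:lat}
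z_j'=\sigma_ju(\tau)+\bar\lambda b_{j+1}-2\alpha\bar b_j+\lambda b_{j-1},\qquad b_j=e^{-z_j},\quad b_0=b_N=0,
\end{equation}
on $\q Z=(\C/2\pi i\Z)^d$, with a real control $u$. For $\alpha=u=0$ this is a complex form of the Volterra lattice \cite{KvM}. The system is divergence free, so the Floquet multipliers of a periodic orbit have product $1$. The next result allows us to prescribe their moduli.

\begin{prop}[Prescribed multipliers]\label{prop:ctrl}
There exists $\alpha_N\in(0,1/8)$ such that the following holds for $\alpha\in(0,\alpha_N)$. Let $\varphi_1,\dots,\varphi_d\in(0,\pi)$ be distinct. There are a closed ball $\q B\subset\R^{d-1}$ centred at $0$ and a smooth family $(u_\rho,z_\rho)_{\rho\in\q B}$ of smooth $1$-periodic solutions of \eqref{eq:lat} whose Floquet multipliers are
\[
e^{\rho_k\pm i\varphi_k},\quad1\le k\le d,\qquad\text{where }\rho_d=-(\rho_1+\dots+\rho_{d-1}).
\]
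\end{prop}

Write the right-hand side of \eqref{eq:lat} as $u\sigma+X_o+X_e$, where $\sigma=(\sigma_j)_j$. The field $X_o$ collects the terms in $b_j$ or $\bar b_j$ with $j$ odd, and $X_e$ those with $j$ even. We work with
\begin{equation}\label{eq:relax}
\dot z=u_0\sigma+u_1X_o+u_2X_e,\qquad u_0\in\R,\quad u_1,u_2>0.
\end{equation}
This is no more general than \eqref{eq:lat}. Indeed, if $z$ is a periodic solution of \eqref{eq:relax} with smooth periodic controls, then $z+\frac12\log(u_2/u_1)\sigma$ solves \eqref{eq:lat}, for a suitable $u$, in the time $d\tau=\sqrt{u_1u_2}\,dt$. Adding one real constant to all the $z_j$ then rescales the period to $1$. Neither operation changes the monodromy.

A \emph{loop} at $z$ is a piecewise smooth control for \eqref{eq:relax}, on a bounded interval, whose trajectory starts and ends at $z$. Its \emph{monodromy} is the derivative of the flow at $z$, an element of $\SL(2d,\R)$.

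\subsection{Transitivity on directions}

\begin{lem}\label{lem:trans}
For small $\alpha$ there is a nonempty open set $\q U\subset\q Z$ such that every point of $\q U$ can be steered to every other, and such that the monodromies of the loops at any $z\in\q U$ act transitively on real lines.
\end{lem}

\begin{proof}
\step{Step 1. Resonant forcing at $\alpha=0$.}
Write $d=2K$, $c_p=b_{2p-1}$ for $1\le p\le K$, and $c_{K+1}=0$. With $\alpha=0$, $u_0=0$ and $u_1=1$, system \eqref{eq:relax} gives
\[
\dot z_{2p}=i(c_p-c_{p+1}),\qquad\dot c_p=iu_2c_p(b_{2p}-b_{2p-2}).
\]
Hence $\ddot z_{2p}=-u_2\sum_lJ(c)_{pl}\,b_{2l}$, where $J(c)$ is the symmetric tridiagonal matrix with $J_{pp}=c_p+c_{p+1}$ and $J_{p,p+1}=-c_{p+1}$. Choose $c^\circ$ with $c_p^\circ-c_{p+1}^\circ=p$. The matrix $J=J(c^\circ)$ is positive definite, since $\xi\cdot J\xi=\sum_pc_p^\circ(\xi_p-\xi_{p-1})^2$ with $\xi_0=0$.

Let $s>0$ be small with $1/s\in2\pi\mathbb N$. Set $\tau=st$ and $z_{2p}=ipt+\vartheta_p(\tau)$. At $\tau=0$ and at $\tau=1$, the variables $(\vartheta,\vartheta')\in\C^{2K}$ are the same local coordinates on $\q Z$, and $c=c^\circ+O(s|\vartheta'|)$. Given a smooth $a:[0,1]\to\C^K$, take
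\[
u_2=s^2\Big(w_0-2\Re\sum_pa_p(st)e^{ipt}\Big),
\]
with $w_0$ so large that $u_2>0$. By the averaging theorem \cite[Chapter 2]{SVM}, as $s\to0$ the flow from $\tau=0$ to $\tau=1$ converges to that of
\begin{equation}\label{eq:av1}
\vartheta''=J\big(a(\tau)e^{-\vartheta}\big).
\end{equation}
Products and exponentials of vectors are taken componentwise. The theorem also applies to the variational equations. The convergence therefore holds locally with all derivatives, both in the initial data and in finitely many parameters on which $a$ depends smoothly.

\step{Step 2. A second averaging.}
Take $a=a^0+\xi'$, where $\xi_p=\sqrt2\,k_p(\tau)\sin(2\pi pM\tau)$ and $M\in\mathbb N$. The variable $Y=\vartheta'-J(\xi e^{-\vartheta})$ equals $\vartheta'$ at $\tau=0,1$, and \eqref{eq:av1} becomes
\[
\vartheta'=Y+J(\xi e^{-\vartheta}),\qquad Y'=J(a^0e^{-\vartheta})+J\Big(\xi e^{-\vartheta}\big(Y+J(\xi e^{-\vartheta})\big)\Big).
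\]
As $M\to\infty$, its flow converges in the same sense to that of $\vartheta''=J(a^0e^{-\vartheta}+a^1e^{-2\vartheta})$, where $a_p^1=J_{pp}k_p^2$. For small smooth $f,D:[0,1]\to\C^K$, choose $a^0=-1+2f+D$ and $a^1=1-f-D$. Then $k$ depends smoothly on $(f,D)$, and the limit equation is
\begin{equation}\label{eq:av2}
\vartheta''=J\big(-\vartheta+f+D\vartheta+O(|\vartheta|^2)\big).
\end{equation}

\step{Step 3. A submersion.}
Let $\Xi$ be the time-one map of $\vartheta''=-J\vartheta$. It is an isometry for the Euclidean norm on $\C^{2K}$ given by the energy of this equation. For a unit vector $v$, consider the map which sends $(f,D)$ to the endpoint of the orbit of $0$ under \eqref{eq:av2}, together with the image of $v$ under the derivative of the flow at $0$. Its value at $(f,D)=0$ is $(0,\Xi v)$. We claim that its differential there is onto.

Variations of $f$ move the endpoint arbitrarily. Variations of $D$ fix the endpoint, and move the image of $v$ in a complex subspace. Let $\vartheta^v$ solve $\vartheta''=-J\vartheta$ with data $v$. If that subspace were proper, the Wronskian pairing would give a nonzero solution $\tilde\vartheta$ of the same equation with $\sum_p\int_0^1D_p\vartheta_p^v\tilde\vartheta_p\,d\tau=0$ for all $D$. Then $\vartheta_1^v\tilde\vartheta_1\equiv0$, and by analyticity one factor vanishes identically. But $J$ is tridiagonal with nonzero off-diagonal entries, so a solution whose first component vanishes is zero. This contradiction proves the claim.

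By compactness, one finite-dimensional space of pairs $(f,D)$ works for all unit vectors $v$. There is then $r_0>0$ such that the image of a small ball of parameters contains the $2r_0$-neighbourhood of $(0,\Xi v)$. This remains true for every $C^2$-close family of flows and every initial point near $0$. We fix $M$ large and then $s$ small. We conclude that it is true for \eqref{eq:relax} for all small $\alpha$.

Let $\q U$ be a small ball about $0$ in the coordinates $(\vartheta,\vartheta')$. Its points can be steered to one another. At $z\in\q U$, every unit vector within distance $r_0$ of $\Xi v$ is the image of $v$ under the monodromy of a loop. Since $\Xi$ is an isometry, $l$ successive loops reach the spherical ball of radius $lr_0$ about $\Xi^lv$. For large $l$ this is the whole sphere.
\end{proof}

\subsection{The Lie algebra of the system}

\begin{lem}\label{lem:rank}
Let $\alpha>0$ be small. For a dense set of points $z\in\q Z$, the $1$-jets at $z$ of the Lie algebra generated by $X_o$ and $X_e$ fill $\R^{2d}\times\mathfrak{sl}(2d,\R)$.
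\end{lem}

\begin{proof}
We complexify, and set
\[
V_j=\bar\lambda\,\partial_{z_{j-1}}+\lambda\,\partial_{z_{j+1}}-2\alpha\,\partial_{\bar z_j},\qquad Y_j=b_jV_j,
\]
omitting indices outside $\{1,\dots,d\}$. Then $X_o$ and $X_e$ are the sums of $Y_j+\bar Y_j$ over odd and over even $j$. Because $d$ is even, the $2d$ vectors $V_j,\bar V_j$ form a basis for $\alpha=0$, hence for small $\alpha$.

Let $\mathfrak a$ be the set of germs of vector fields at $z$ whose jet of each order is the jet of an element of the complex Lie algebra generated by $X_o$ and $X_e$. It is a Lie algebra of divergence free germs. It suffices to show that its $1$-jets fill $\C^{2d}\times\mathfrak{sl}(2d,\C)$.

\step{Step 1. The fields $Y_j$ and $\bar Y_j$ belong to $\mathfrak a$.}
Let $\Phi_t$ be the flow of $X_o$. Along it, for odd $k$, we have $\dot b_k=2\alpha b_k\bar b_k$. If $\nu_k=\Im b_k\ne0$, then
\[
b_k(t),\ \bar b_k(t)=\nu_k\big(\tan(2\alpha\nu_kt+\text{const})\pm i\big).
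\]
Both functions extend meromorphically to $t\in\C$, with the same simple poles, of residue $-1/(2\alpha)$. The poles depend only on $z_k$, and move with it. We choose $z$ such that $\Im b_j\ne0$ for all $j$, and such that each $b_k(t)$ has a pole $t_k$ that is not shared with another odd index. We impose the same condition for the flow of $X_e$. Such points are dense.

For even $j$,
\[
b_j(t)=b_j\exp\Big(-\int_0^t\big(\bar\lambda b_{j+1}+\lambda b_{j-1}\big)\,dt'\Big).
\]
Continuation around $t_k$ thus multiplies $b_{k-1}(t)$ and $\bar b_{k+1}(t)$ by $-e^{\pi/\alpha}$, and multiplies $b_{k+1}(t)$ and $\bar b_{k-1}(t)$ by $-e^{-\pi/\alpha}$. It leaves the other $b_j(t)$ and $\bar b_j(t)$ unchanged. The components of $\Phi_t$ change only by additive constants, so $D\Phi_t$ is single valued. Its determinant is $1$, so its inverse is single valued too.

It follows that the jets at $z$ of
\[
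\Phi_t^*Y_j=b_j(t)\,(D\Phi_t)^{-1}V_j\qquad\text{and}\qquad\Phi_t^*\bar Y_j\qquad(j\text{ even})
\]
are joint eigenfunctions of these continuations, with pairwise distinct systems of eigenvalues. The Taylor coefficients in $t$ of their sum $\Phi_t^*X_e$ are iterated brackets of $X_o$ and $X_e$. A linear form on jets which annihilates $\mathfrak a$ therefore annihilates this sum for all $t$, and hence each term separately. Taking $t=0$ gives $Y_j,\bar Y_j\in\mathfrak a$ for even $j$. Exchanging $X_o$ and $X_e$ gives the same for odd $j$.

\step{Step 2. Linear parts.}
By Step 1, the values of $\mathfrak a$ at $z$ fill $\C^{2d}$. It remains to show that the Lie algebra $\mathfrak g$ of linear parts of the elements vanishing at $z$ is $\mathfrak{sl}(2d,\C)$.

For a function $f$ of $(z_j,\bar z_j)$, let $Z_f=-f_{z_j}V_j+f_{\bar z_j}\bar V_j$. Its projection to the $j$th coordinate plane is Hamiltonian, and $[Z_f,Z_g]$ is a fixed nonzero multiple of $Z_{\{f,g\}}$. The fields $Y_j$ and $-\bar Y_j$ correspond to $e^{-z_j}$ and $e^{-\bar z_j}$. Hence $\mathfrak a$ contains $Z_f$ for $f=e^{-kz_j-l\bar z_j}$ with $(k,l)=(1,0),(0,1),(1,1),(2,1),(1,2)$. The five vectors $(k,l,k^2,kl,l^2)$ are independent, so these functions span all $2$-jets modulo constants. In particular $\mathfrak g$ contains the nilpotent matrices of rank one
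\begin{equation}\label{eq:nil}
(\xi V_j-\xi'\bar V_j)\otimes(\xi\,dz_j+\xi'\,d\bar z_j),\qquad\xi,\xi'\in\C.
\end{equation}
A nonzero $\mathfrak g$-invariant subspace thus contains some $V_j$ or $\bar V_j$. Since $d\bar z_j(V_j)$ and $dz_{j\pm1}(V_j)$ are nonzero, it contains all of them. So $\mathfrak g$ is irreducible.

An irreducible Lie subalgebra of $\mathfrak{sl}(2d,\C)$ which contains a nilpotent matrix of rank one is either $\mathfrak{sl}(2d,\C)$ or the symplectic algebra of a nondegenerate alternating form $B$. This follows from \cite[Theorem 1.4]{Katz}, as such an algebra is semisimple and normalised by a transvection. In the second case, \eqref{eq:nil} forces
\[
B(V_j,\cdot)=\beta_j\,dz_j,\qquad B(\bar V_j,\cdot)=-\beta_j\,d\bar z_j,\qquad\beta_j\ne0.
\]
Antisymmetry on $(V_1,V_2)$ and on $(\bar V_1,\bar V_2)$ gives $\beta_1\bar\lambda=-\beta_2\lambda$ and $\beta_1\lambda=-\beta_2\bar\lambda$. Thus $\lambda^2=\bar\lambda^2$, which is false for $\alpha>0$.
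\end{proof}

\subsection{Proof of Proposition \ref{prop:ctrl}}

Fix $z\in\q U$ at which Lemma \ref{lem:rank} applies. Call a control \emph{regular} if the map
\[
\text{control}\longmapsto(\text{endpoint},\ \text{derivative of the flow at }z)\in\q Z\times\SL(2d,\R)
\]
has a surjective differential there. Concatenation with another control, on either side, preserves regularity. Let $S$ be the set of monodromies of regular loops at $z$. It is an open subsemigroup of $\SL(2d,\R)$.

Lemma \ref{lem:rank} is the Lie algebra rank condition for the lift of \eqref{eq:relax} to $\q Z\times\SL(2d,\R)$. By Krener's theorem \cite{Kre}, there are piecewise constant controls, of arbitrarily short duration, at which the endpoint of the lifted system has full rank as a function of the lengths of the pieces. Changing the length of a piece amounts to multiplying the control on it by a constant, so these controls are regular. We close such a path by Lemma \ref{lem:trans}, and find that $S\ne\emptyset$. Following a regular loop by arbitrary loops, the same lemma shows that $S$ is transitive on lines. Lemma \ref{lem:semi} now gives
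\[
S=\SL(2d,\R).
\]

Take a regular loop whose monodromy is block diagonal, with rotation blocks of angles $\varphi_k$. It lies in a finite-dimensional family of controls on which the above map is a submersion. Extend these controls periodically and mollify them. This changes the map slightly in $C^1$, so it remains a submersion onto a neighbourhood of the same point. The implicit function theorem gives a smooth family of smooth periodic loops whose monodromy has the $k$th block multiplied by $e^{\rho_k}$. Passing from \eqref{eq:relax} to \eqref{eq:lat} finishes the proof.\qed

\section{Asymptotic stability. Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix $\alpha\in(0,\alpha_N)$ and a family $(u_\rho,z_\rho)$ as in Proposition \ref{prop:ctrl}.

\step{Step 1. Choice of the frequency.}
The integral
\[
\q I(\kappa,\rho)=\int_0^1\q D_\kappa\big(e^{-z_\rho(\tau)}\big)\,d\tau
\]
is an entire function of $\kappa$. It is positive at $\kappa=1$, since $\q D_1(b)=2\sum_j|b_j|^2$. Its zeros are therefore isolated, and we can fix $\Omega$ satisfying \eqref{eq:kappa} such that $\q I(\kappa,0)\ne0$. Set
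\[
\q C(\rho)=2\alpha^2\,4^{-1-\kappa}\lambda^{-1}C_\kappa\,\q I(\kappa,\rho).
\]
Then $\q C(0)\ne0$, and we shrink $\q B$ so that $|\q C(\rho)-\q C(0)|\le|\q C(0)|/4$ on $\q B$. We then fix $A$ larger than $3+\sup|\Re z_\rho|+\sup|u_\rho|/\alpha$.

Consider the values $\e=\Omega/(2\pi l)$, $l\in\mathbb N$. The numbers $\log(1/\e)$ tend to infinity with increments tending to zero, and $\Im\kappa\ne0$. Along a subsequence we thus have
\begin{equation}\label{eq:sign}
\Re\big(\q C(\rho)\e^\kappa\big)\le-\tfrac12|\q C(0)|\,\e^{\Re\kappa}\qquad\text{for all }\rho\in\q B.
\end{equation}
We take $\e$ small in this subsequence, and set
\[
T=1/\e,\qquad h_\rho(t)=\delta\cos\Omega t+\frac\e{2\alpha}u_\rho(\e t).
\]
Both terms are $T$-periodic, and $\|h_\rho\|_{C^k}=O(\delta)$.

\step{Step 2. Periodic orbits of the reduced equation.}
By \eqref{eq:red}, the variable $z$ solves the closed $T$-periodic equation
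\begin{equation}\label{eq:z}
\dot z_j=2\alpha\sigma_jh_\rho+\bar P_{j+1}-P_j.
\end{equation}
Write $z_j(t)=\ell+(2\alpha\delta/\Omega)\sigma_j\sin\Omega t+\tilde z_j(\e t)$. By Proposition \ref{prop:red}(3), $\tilde z$ solves \eqref{eq:lat} with control $u_\rho$, up to an error $O(\delta)$ in $C^1$. The period maps therefore converge in $C^1$ as $\e\to0$, uniformly in $\rho$.

The multipliers of $z_\rho$ are simple and not real. Hence \eqref{eq:z} has a periodic orbit for which $\tilde z=z_\rho+o(1)$. Its multipliers have the form $e^{\rho_k^\e\pm i\varphi_k^\e}$, where the functions $\rho_k^\e(\rho)$ are continuous and converge uniformly to $\rho_k$. The map
\[
\rho\longmapsto\Big(\rho_k^\e-\frac1d\sum_{j=1}^d\rho_j^\e\Big)_{1\le k<d}
\]
converges uniformly to the identity of $\q B$. By Brouwer's theorem it has a zero. We fix this value of $\rho$, set $h=h_\rho$, and call the periodic orbit $z_*$. All its multipliers have the same modulus.

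\step{Step 3. Contraction.}
The map $\omega\mapsto z$ is real-linear and onto, and $P$ is constant along its kernel. So \eqref{eq:z} and \eqref{eq:red} have the same divergence. By Liouville's formula, the logarithm of the product of the multipliers is the integral of \eqref{eq:div} along $z_*$.

On this orbit $b_j=\frac\e4e^{-z_{\rho,j}(\e t)}(1+o(1))$. The function $\q D_\kappa$ is homogeneous of degree $1+\kappa$, and $\cos(\Omega t)e^{-i\Omega t}$ has mean value $1/2$. By the Riemann-Lebesgue lemma, uniformly in $\rho$, the integral equals
\[
\delta^2\Big(\Re\big(\q C(\rho)\e^\kappa\big)+o(\e^{\Re\kappa})+O\big(\delta+\e^{2\Re\kappa}\big)\Big).
\]
By \eqref{eq:kappa}, $\delta+\e^{2\Re\kappa}=o(\e^{\Re\kappa})$. In view of \eqref{eq:sign}, the integral is negative for small $\e$. Since the multipliers share one modulus, they all lie in the open unit disc. Thus $z_*$ is exponentially stable.

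\step{Step 4. Return to \eqref{llg}.}
Lift $z_*$ to a solution $\omega_*$ of \eqref{eq:red}, and set $m_*(t)=\mathbf m(t,\omega_*(t))$. The points $\omega_*(T)$ and $\omega_*(0)$ lie on one $G$-orbit, so (1) follows from equivariance and periodicity. The distances between the centres are $\Re z_{*,j}=\ell+O(1)$. Lemma \ref{lem:W} and $\mathbf v=O(\e)$ then give (2) for small $\e$.

Let $m_0$ be close to $m_*(0)$, and apply Proposition \ref{prop:red}(2) with $\omega_0=\omega_*(0)$. The corresponding path $z(t)$ starts at $z_*(0)$ and solves \eqref{eq:z} with a forcing term bounded by $Ce^{-ct}\|m_0-m_*(0)\|_{H^1}$. By Step 3, if this distance is small enough, $\omega(t)$ stays in $\q O$ for all $t\ge0$. Moreover $z-z_*$ obeys a bound of the same form, with new constants that may depend on $\e$.

The same bound then holds for $\dot\omega-\dot\omega_*$. Hence $\omega-\omega_*$ converges exponentially to a vector in the kernel of $\omega\mapsto z$, that is, to the shift defined by some $g_\infty\in G$. As $\mathbf m$ is equivariant and Lipschitz in $\omega$, we obtain (3).

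Finally, an exponentially stable periodic orbit persists under $C^1$-small periodic perturbations of the vector field. The last assertion of the theorem thus follows from the continuity in $h$ in Proposition \ref{prop:red}(1).\qed

\appendix

\section{Open semigroups of matrices}

The following fact belongs to the theory of semigroups in semisimple Lie groups developed by San Martin and Tonelli \cite{SMT}. We give a direct proof. Its first step adapts the exchange of expanding and contracting directions used by Bochi and Viana \cite{BV}.

\begin{lem}\label{lem:semi}
Let $D$ be even. A nonempty open subsemigroup $S$ of $\SL(D,\R)$ which acts transitively on the lines of $\R^D$ is the whole group.
\end{lem}

\begin{proof}
Since $S$ is open and the projective space is compact, there is a compact set $\Sigma\subset S$ whose elements send any line to any other. The function $F(g)=\sum_{k=1}^{D-1}\log\|\Lambda^kg\|$ is nonnegative and subadditive. Let $F_l$ be its minimum over the products of $l$ elements of $\Sigma$, and let $F_*=\lim F_l/l=\inf F_l/l$.

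\step{Step 1. We have $F_*=0$.}
Suppose that $F_*>0$, and let $g$ attain $F_l$. Write $g=K_1\Delta K_2$, with $K_1,K_2$ orthogonal and $\Delta=\operatorname{diag}(a_1\ge\dots\ge a_D)$. As $\det\Delta=1$, there is $k$ such that $\log(a_k/a_{k+1})\ge cl$, with $c>0$ independent of $l$.

Choose $g'\in\Sigma$ such that $K_2g'K_1$ sends the first coordinate axis to the last. The leading $k\times k$ minor of this matrix vanishes. Hence $\|\Lambda^k(gg'g)\|\le C\|\Lambda^kg\|^2a_{k+1}/a_k$, and
\[
(2l+1)F_*\le F(gg'g)\le2F_l+C-cl.
\]
Dividing by $l$ and letting $l\to\infty$ gives a contradiction.

\step{Step 2. $S$ contains a matrix with spectrum on the unit circle.}
By Step 1, there are products $g=g_l\cdots g_1$ of elements of $\Sigma$ whose eigenvalues $\nu$ all satisfy $|\log|\nu||=o(l)$. Put $g$ in real Schur form by an orthogonal matrix $Q_0$. Orthonormalising the images of the associated flag, we find orthogonal matrices $Q_j$, with $Q_l=Q_0$, such that every $Q_j^{-1}g_jQ_{j-1}$ is block upper triangular.

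Let $\Theta$ be the diagonal matrix equal to $|\nu|^{-1/l}$ on the block of each eigenvalue $\nu$. Then $\det\Theta=1$ and $\Theta=I+o(1)$. For large $l$, all the matrices $Q_j\Theta Q_j^{-1}g_j$ therefore lie in $S$. The eigenvalues of their product have modulus $1$.

\step{Step 3. Conclusion.}
For this product, the eigenvalues $1$ and $-1$ have even multiplicities, because $D$ is even and the determinant is $1$. It is thus conjugate to a block triangular matrix whose diagonal blocks are elements of $\SL(2,\R)$ with trace in $[-2,2]$. A small perturbation makes these blocks elliptic, with distinct angles in $\pi\mathbb Q\cap(0,\pi)$. The perturbed matrix has finite order and lies in $S$. So $S$ contains the identity, and hence a neighbourhood of it. Since $\SL(D,\R)$ is connected, $S$ is the whole group.
\end{proof}

\end{document}
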